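\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\vv}{\mathfrak{v}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Kitaoka's conjecture for classical ternary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$ are the only totally real number fields which admit a universal classical ternary quadratic lattice, free or not. This was conjectured by Kramer and Kr\'asensk\'y. The case of free lattices was recently settled by Kala, Kominers, Oller and Yatsyna, and we reduce the conjecture to their results.
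\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

No positive definite quadratic form in three variables represents all positive integers, so Lagrange's four-square theorem is optimal. Number fields can behave differently: Maa{\ss} \cite{Ma} found in 1941 that $x^2+y^2+z^2$ represents all totally positive integers of $\Q(\sqrt5)$. In the early 1990s, Kitaoka conjectured that three variables suffice in only finitely many totally real fields.

The ring of integers $\O$ of a totally real field $K$ need not be a principal ideal domain, and so the natural objects are lattices rather than forms. A \emph{classical lattice} of rank $r$ is a finitely generated $\O$-module $L$ which spans a totally positive definite quadratic space $(K^r,Q)$ and on which the bilinear form $B$, normalised by $B(v,v)=Q(v)$, takes values in $\O$. It is \emph{universal} if $Q(L)$ contains the set $\O^+$ of totally positive integers. Quadratic forms correspond to those lattices which are free modules.

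\subsection{Historical overview}

Siegel \cite{Si} showed that sums of squares are universal only over $\Q$ and $\Q(\sqrt5)$. Chan, Kim and Raghavan \cite{CKR} found all universal classical ternary forms over real quadratic fields. There are eleven of them, defined over $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$. Fields of odd degree are excluded by a local obstruction \cite{EK}, and Kala and Yatsyna \cite{KY} proved finiteness in each fixed degree. For forms, the question was then answered for further classes of fields: biquadratic fields \cite{KTZ}, fields of odd discriminant \cite{KKK} and all quartic fields \cite{KK}.

Kramer and Kr\'asensk\'y \cite[Conjecture 1.2]{KK} conjectured that the three quadratic fields are the only examples even if non-free lattices are allowed. The strongest known result is the following one.

\begin{theorem}[Kala, Kominers, Oller, Yatsyna \cite{KKOY}]\label{th:KKOY}
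Let $L$ be a universal classical ternary lattice over a totally real field $K$. Assume that $L$ is free, or that some totally positive unit of $K$ is not a square. Then $K$ is $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt5)$.
\end{theorem}

The remaining case is left open in \cite{KKOY}. The proof for free lattices uses a representation of the determinant of $L$ by $L$ to split off the square of an integral linear form. If $L$ is not free, this linear form acquires denominators, and nothing is known about the ideal class which governs them.

\subsection{Our results}

We prove the conjecture of Kramer and Kr\'asensk\'y in full.

\begin{theorem}\label{th:main}
A totally real number field admits a universal classical ternary lattice if and only if it is $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt5)$.
\end{theorem}
\begin{proof}
The examples are in \cite{CKR}. Conversely, a universal classical lattice lies in a \emph{maximal} one, i.e.\ one that is maximal among classical lattices on the same space. This lattice is universal as well, so it suffices to combine Theorem \ref{th:KKOY} with Theorem \ref{th:free} below.
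\end{proof}

\begin{theorem}\label{th:free}
Let $K$ be a totally real field in which all totally positive units are squares. Then every maximal universal classical ternary lattice over $K$ is free.
\end{theorem}
\begin{proof}
Proposition \ref{pr:types} divides these lattices into three types. The first is handled in Section \ref{se:split} and the other two in Section \ref{se:glued}.
\end{proof}

The three fields have class number one, so the lattices are classified as well.

\begin{corollary}
Up to isometry, the eleven forms of \cite{CKR} are the only universal classical ternary lattices over totally real number fields.
\end{corollary}

Our replacement for the determinant is the following. The volume of $L$ is an ideal, and we let $L$ represent those of its elements which minimise a weighted trace. Minimality forces the shape of these representations. This shows that a vector outside a certain binary sublattice cannot represent an element whose weighted trace is less than twice the minimum. On the other hand, such elements can be constructed from the edges of the convex hull of $\O^+$. The ramified dyadic primes need separate arguments.

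Several ideas come from earlier work. The use of elements of minimal trace and of $1\pm r+r^2$ goes back to Siegel \cite{Si}. From \cite{KKOY} we take the idea of representing the determinant, the minimisation of the norm in classes modulo $2$ (Lemma \ref{le:mod2}), and the use of squares modulo $\p^2$ in Subsection \ref{ss:nonsquarefree}. Representations of $2$ and $3$ are exploited in both \cite{KKK} and \cite{KKOY}.

\subsection{Structure of the paper}

Section \ref{se:prelims} fixes the notation. Section \ref{se:lemmata} contains the auxiliary results which do not mention lattices. In Section \ref{se:types} we introduce the three types of lattices, and Section \ref{se:split} treats orthogonal sums of unary lattices. For the other types we first show in Section \ref{se:principal} that a certain dyadic prime is principal, and then finish the proof in Section \ref{se:glued}.

\section{Preliminaries}\label{se:prelims}

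Let $K$ have degree $d$, embeddings $\sigma_1,\dots,\sigma_d$ and unit group $\U$. We write $\alpha\preceq\beta$ if $\sigma_i(\alpha)\le\sigma_i(\beta)$ for all $i$. An element of $\O^+$ is \emph{indecomposable} if it is not a sum of two elements of $\O^+$. Totally positive divisors of indecomposables are indecomposable. We use the normalised norm
\[
\nu(x)=|N_{K/\Q}(x)|^{1/d}.
\]
For totally positive $\alpha,\beta\in K$ it has the following properties.
\begin{enumerate}
\item[(N1)] $\nu(\alpha+\beta)\ge\nu(\alpha)+\nu(\beta)$, with equality only if $\alpha/\beta\in\Q$.
\item[(N2)] If $\nu(\alpha),\nu(\beta)\ge c$ and $\nu(\alpha+\beta)\le 2c$, then $\alpha=\beta$.
\item[(N3)] If $2\gamma=\alpha+\beta$, then $\nu(\gamma-\alpha)<\nu(\gamma)$.
\end{enumerate}
The first is Minkowski's inequality and implies the second. The third holds in each embedding separately.

\subsection{A standing convention}

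\begin{convention}
From now on, $K\ne\Q$ and all totally positive units of $K$ are squares.
\end{convention}

Thus there are units of all signatures, and every $x\in K^\times$ has a totally positive associate $x^+$. Taking relative norms, we see that each subfield has units of all signatures too (compare \cite{EMP}). In particular $\sqrt3\notin K$.

Let $n\ge2$ be the largest integer such that $K$ contains
\[
\lambda=2+2\cos(2\pi/2^n),
\]
and put $F=\Q(\lambda)$ and $\bar\lambda=4-\lambda$. By the choice of $n$, $\lambda$ is not a square in $K$. Both $\lambda$ and $\bar\lambda$ are totally positive generators of the only dyadic prime of $F$, so $\bar\lambda/\lambda$ is a square. If $\sqrt2\notin K$, then $\lambda=2$; otherwise $\lambda^2\mid2$ and $\nu(\lambda)\le\sqrt2$. We call an element \emph{plain} if it lies in $K^{\times2}\cup\lambda K^{\times2}$. Note that $2$ is plain.

In the rest of the paper, the letter $\pi$ denotes an element of $\O^+$. We call it \emph{admissible} if $\pi\in\lambda K^{\times2}$ and $2\O$ is a power of $\pi\O$. Then $\pi'=2/\pi$ is a power of $\pi$ times the square of a unit. For example, $\lambda$ is admissible.

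\subsection{Weights and vertices}

A \emph{weight} is a vector $t\in\R_{>0}^d$. Put
\[
\Tr_t(x)=\sum_i t_i\sigma_i(x),\qquad m(t)=\min_{\alpha\in\O^+}\Tr_t(\alpha).
\]
We say that $\alpha\in\O^+$ is \emph{low} if $\Tr_t(\alpha)<2m(t)$ for some $t$. Low elements are indecomposable. If $\nu(\alpha)<2$, then $\alpha$ is low, by the AM--GM inequality for $t_i=1/\sigma_i(\alpha)$.

For a nonzero ideal $\mathfrak a$, a \emph{vertex of $\mathfrak a$} is an element at which some $\Tr_t$ has its unique minimum on $\mathfrak a^+=\mathfrak a\cap\O^+$. A vertex is not the average of two distinct elements of $\mathfrak a^+$. Perturbing $t$ shows that each $\Tr_t$ attains its minimum on $\mathfrak a^+$ at a vertex. All squares of units are vertices of $\O$, again by AM--GM.

If $\xi$ is totally positive, then $x\mapsto\Tr_t(\xi x)$ is also a weighted trace. Hence totally positive divisors of low elements are low. Likewise, if $\xi\mathfrak b\subset\mathfrak a$, $\beta\in\mathfrak b$ and $\xi\beta$ is a vertex of $\mathfrak a$, then $\beta$ is a vertex of $\mathfrak b$.

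Distinct vertices $\alpha,\beta$ of $\O$ are \emph{adjacent} if $\Tr_t(\alpha)=\Tr_t(\beta)=m(t)$ on a nonempty open subset of the hyperplane $\Tr_t(\alpha-\beta)=0$. We call this subset their \emph{wall}. The function $m$ is locally a minimum of finitely many linear functions. Following a generic segment between two weights, we see that any two vertices are joined by a chain of adjacent ones.

\section{Lemmata}\label{se:lemmata}

\subsection{Small elements and dyadic primes}

\begin{lemma}\label{le:small}
Let $\xi\in\O^+$.
\begin{enumerate}
\item If $\xi\preceq3$, then $\xi\in\{1,2,3,\varphi^{\pm2}\}$, where $\varphi=\frac{1+\sqrt5}2$.
\item If $\xi\preceq4$ and $\xi$ lies in a dyadic prime, then $\xi\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is a standard consequence of Siegel's bound for the trace, see \cite[Lemma 2.2]{KKK}. In the second, Kronecker's theorem gives $\xi=2-\zeta-\zeta^{-1}$ for a root of unity $\zeta$. This is coprime to $2$ unless the order of $\zeta$ is a power of $2$, and then the order divides $2^n$.
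\end{proof}

The next lemma is essentially contained in \cite[Sections 3 and 4]{KKOY}.

\begin{lemma}\label{le:mod2}
Let $X\subset\O\setminus2\O$ be nonempty and stable under adding $2\O$ and multiplying by units.
\begin{enumerate}
\item For each $y\in X$ there are an indecomposable $\alpha\in X$ and a unit $u$ with $(u\alpha)^2\preceq y^2$.
\item The minimum of $\nu$ on $X$ is attained at an indecomposable. We call it a \emph{least element} of $X$.
\end{enumerate}
Moreover, if a prime $\p$ contains all nonsquare indecomposables, then it contains all nonunit indecomposables and is the only dyadic prime.
\end{lemma}
\begin{proof}
Take $y_1\in X$ of minimal norm subject to $y_1^2\preceq y^2$, and write $y_1=u\alpha$ with $\alpha=y_1^+$. A decomposition $\alpha=\beta+\gamma$ would give the smaller element $u(\beta-\gamma)\in X$. This proves (1) and (2).

If $x^2$ is a nonunit indecomposable, so is $x^+$. Hence induction on the norm shows that $\p$ contains all nonunit indecomposables. For another dyadic prime $\q$, a least element of $\q\setminus\p$ would contradict this.
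\end{proof}

\begin{lemma}\label{le:mean}
Let $\p^2\mid\lambda$, and assume that all indecomposables in $\p\setminus\p^2$ lie in one square class. If $\xi$ is one of them and $b\in\p$ satisfies $b^2\preceq4\xi$, then $b\in\p^2$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a least element of $X=\p\setminus\p^2$. We first show that all indecomposables in $X$ are associates of $\gamma$. Let $\alpha$ be a counterexample of minimal norm. Lemma \ref{le:mod2} for $y=\sqrt{\alpha\gamma}\in X$ gives an indecomposable $\alpha_1\in X$ with $(u\alpha_1)^2\preceq\alpha\gamma$. If $\alpha_1$ were an associate of $\gamma$, then so would be $(u\alpha_1)^2/\gamma\preceq\alpha$, which is impossible since $\alpha$ is indecomposable. Therefore $\nu(\alpha)\le\nu(\alpha_1)\le\nu(y)\le\nu(\alpha)$, and $u\alpha_1=\pm y$. So $\alpha_1$ is another minimal counterexample, and $(\alpha_1/\gamma)^2\O=(\alpha/\gamma)\O$. This cannot be repeated indefinitely.

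Now if $b\in X$, Lemma \ref{le:mod2} gives $(u\xi)^2\preceq b^2\preceq4\xi$ for a unit $u$. Thus $u^2\xi\in F$ by Lemma \ref{le:small}, and $\ord_\p\xi=1$ is divisible by $\ord_\p\lambda\ge2$, a contradiction.
\end{proof}

The following fact is well known; see \cite{DV} for the general theory.

\begin{lemma}\label{le:selmer}
If $D\in\O^+$ generates the square of an ideal, then $K(\sqrt D)/K$ is unramified. In particular, $D$ is a square modulo $4$.
\end{lemma}
\begin{proof}
Let $V$ be the group of square classes of totally positive $D$ with $D\O=\mathfrak c^2$. The map $D\mapsto[\mathfrak c]$ embeds $V$ into $\mathrm{Cl}(K)[2]$, since totally positive units are squares. By class field theory, the classes for which $K(\sqrt D)/K$ is unramified at all places form a subgroup of $V$ of order $|\mathrm{Cl}(K)/2|=|\mathrm{Cl}(K)[2]|$. So this subgroup is all of $V$. For the last claim see \cite[\S63A]{OM}.
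\end{proof}

\subsection{Constructing low elements}

\begin{lemma}\label{le:edge}
Let $\beta$ be a vertex of $\O$ adjacent to $1$.
\begin{enumerate}
\item If $\beta=r^2$, then for a suitable sign of $r$ one of the following holds:
\begin{enumerate}
\item $1+r+r^2$ is a low nonunit;
\item $r^2=1+Nr$ for an integer $N\ge1$, and $1+ir$ is a low nonunit for $0<i<N$.
\end{enumerate}
\item If $\beta\in\lambda K^{\times2}$ and a dyadic prime $\p$ with $\ord_\p\beta<\ord_\p2$ contains all low nonunits, then $\beta\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $b\in\O\setminus\Q(1-\beta)$ and that both $1+\beta\pm b$ are totally positive. Then $\Tr_t(b)\ne0$ for some $t$ on the wall, so one of these two elements is low.

(1) Take $b=r$, which is irrational since $\beta\neq1$ is indecomposable. In each embedding $1\pm r+r^2>|r|$, so these are totally positive nonunits. Thus (a) holds unless $r\in\Q(1-r^2)$. In that case $r^2=1+Nr$ with $0\neq N\in\Z$, and we may take $N>0$. The elements $1+ir$ lie inside the segment from $1$ to $\beta$. Hence they are low, and they are nonunits by (N1).

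(2) We have $\beta\in\p$. The element $b=\sqrt{\lambda\beta}$ satisfies $0<\ord_\p b<\ord_\p2$, so $b\notin\Q(1-\beta)$. For $z=1+\beta\pm b$ we have
\[
4z=\bar\lambda\beta+(2\pm b)^2=\bar\lambda+(\lambda\pm2b)^2/\lambda .
\]
So $z$ is low for one of the signs, and then it is a unit because $z\notin\p$. By Lemma \ref{le:small}, both $\bar\lambda\beta/z$ and $\bar\lambda/z$ lie in $F$.
\end{proof}

\begin{proposition}\label{pr:low}
Let $\pi$ be admissible. If every low element has the form $x^2$ or $\pi x^2$ with $x\in\O$, then $K$ has class number one.
\end{proposition}
\begin{proof}
Here $x^+$ is low as well. By induction on the norm, each low element is $\pi^ju^2$ for a unit $u$. Being indecomposable, it is a proper divisor of $2$.

We claim that every vertex $\beta$ adjacent to $1$ lies in $F$ or equals $\varphi^{\pm2}$. For nonsquare $\beta$ this is Lemma \ref{le:edge}(2). In case (a) of that lemma, $2/(1+r+r^2)$ would be a totally positive nonunit integer which is $\preceq8/3$ and different from $2$. Lemma \ref{le:small} forbids this. In case (b), $N=1$ gives $\beta=\varphi^{\pm2}$. If $N\ge2$, then $1+r$ is a proper divisor of $2$ whose norm from $\Q(r)$ is $N$. So $N=2$ and $\beta\in\Q(\sqrt2)\subset F$.

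Of any two adjacent vertices one divides the other, and the quotient is a vertex adjacent to $1$. Hence $\U^2\subset F^\times$ if $\sqrt5\notin K$, and $\U^2\subset F^\times\varphi^{2\Z}$ otherwise. Comparing unit ranks gives $K=F$ in the first case. In the second it gives $2[F:\Q]\le d\le[F:\Q]+1$, so $K=\Q(\sqrt5)$.

The field $F$ has class number one for $n\le5$, see \cite{Wa}. The prime $31$ splits completely in the octic field with $n=5$. So for $n\ge5$ there would be an element of $\O^+$ with $\nu=31^{1/8}<2$, which is low and does not divide $2$. Thus $n\le4$, and the claim follows.
\end{proof}

\begin{lemma}\label{le:witness}
Assume that $2$ is unramified and that some nonunit is low. Then there is a nonsquare indecomposable $\gamma$ such that:
\begin{enumerate}
\item $\gamma$ is not the average of two distinct nonunits of $\O^+$;
\item $2\gamma\ne y^2+D$ whenever $y\in\O$ and $D\in\O^+$ generates the square of an ideal.
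\end{enumerate}
\end{lemma}
\begin{proof}
Consider the elements $\gamma$ which, for some $t$, are the unique minimum of $\Tr_t$ on the nonunits of $\O^+$ and satisfy $\Tr_t(\gamma)<2m(t)$. They exist, as we may perturb $t$. Choose one of minimal norm; it satisfies (1). If $\gamma=x^2$, then $\gamma$ is a vertex of $x\O$. So $x^+$ is a nonunit vertex of $\O$, contradicting the minimality.

Suppose that $2\gamma=y^2+D$ as in (2). By Lemma \ref{le:selmer}, $D\equiv y_1^2\pmod4$ for some $y_1$. Then $y_1\equiv y\pmod2$, so $s=(y^2-D)/4\in\O$. We have $s\ne0$ since $\gamma$ is not a square, and $y\ne0$ since $\gamma\notin2\O$. The integers
\[
\gamma+s=\tfrac14(3y^2+D),\qquad\gamma-s=\tfrac14(y^2+3D)
\]
exceed $|s|$ in each embedding. So they are nonunits, which contradicts (1).
\end{proof}

\subsection{Vertices of an ideal}

The following lemma is our substitute for a representation of the determinant.

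\begin{lemma}\label{le:ideal}
Let $\pi$ be admissible and $\mathcal R=\{c^2+\pi\mu^2:c,\mu\in\O\}\setminus\{0\}$. Let $\vv\ne\O$ be a squarefree ideal coprime to $2$. Assume that each $P\in\vv^+$ satisfies
\[
P\in\mathcal R,\qquad\text{or}\qquad P\in\pi\vv,\qquad\text{or}\qquad\pi P\in\mathcal R+\vv^+.
\]
Then for each weight $t$ there are \emph{nonzero} $c,\mu\in\O$ such that $\Tr_t(D)\ge\Tr_t(c^2+\pi\mu^2)$ for all $D\in\vv^+$.
\end{lemma}
\begin{proof}
The set $\mathcal R$ is stable under multiplication by $\pi$ and by $\pi'$. We show by induction on the norm that it contains every vertex $P$ of $\vv$. If $P\in\pi\vv$, then $P/\pi$ is a vertex of $\vv$ and the induction applies. If $\pi P=E+D$ with $E\in\mathcal R$ and $D\in\vv^+$, then $E\in\vv^+$ and $2P=\pi'E+\pi'D$. So $P=\pi'E\in\mathcal R$.

It remains to show that no vertex $P$ of $\vv$ has the form $c^2$ or $\pi c^2$. Take such a $P$ of minimal norm. Then $c\in\vv$, so $P=\xi c^+$ with $\xi\O\subset\vv$. Hence $c^+$ is a vertex of $\O$. It is therefore indecomposable and also a vertex of $\vv$. As an indecomposable element of $\mathcal R$, it has the same form as $P$, but its norm is smaller.
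\end{proof}

\section{Three types of lattices}\label{se:types}

From now on, $L$ is a maximal universal classical ternary lattice. A vector representing $1$ splits off, so $L=\langle1\rangle\perp M$ for a maximal binary lattice $M$. This $M$ represents all nonsquare indecomposables. In particular it represents $\lambda$ if $\sqrt2\in K$. If $\sqrt2\notin K$, then a representation of $2$ by $L$ and Lemma \ref{le:small} show that $M$ represents $2=\lambda$ or $1$.

Fix $g\in M$ with $Q(g)=\lambda$ if there is one, and with $Q(g)=1$ otherwise. Put $G=M\cap Kg$ and $W=M\cap g^\perp$. Projecting $v\in M$ to the lines $Kg$ and $g^\perp$, we write $Q(v)=A+C$, where $A=B(g,v)^2/Q(g)$. Thus each $\alpha\in\O^+$ has a representation
\begin{equation}\label{eq:rep}
\alpha=x^2+A+C\qquad\text{with }x,\ \lambda A,\ \lambda C\in\O.
\end{equation}

\begin{proposition}\label{pr:types}
One of the following holds.
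\begin{enumerate}
\item[(T1)] $M=G\perp W$.
\item[(T2)] $Q(g)=\lambda=2$ and $B(g,M)=\O$. Moreover, either $2$ is unramified, or $Q(M)$ lies in a dyadic prime.
\item[(T3)] $Q(g)=\lambda$, and there is only one dyadic prime $\p$, which is ramified. The set $Q(G)$ generates $\p$, and $B(G,M)=\O$. In \eqref{eq:rep}, each of $A$, $C$ is zero or has odd order $\ge-1$ at $\p$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $Q(g)=1$, we have (T1), so let $Q(g)=\lambda$. For a prime $\p$, let $g_0$ generate the completion $G_\p$, and put
\[
h=\ord_\p Q(g_0),\qquad B(g_0,M_\p)=\p^i,\qquad e=\ord_\p2.
\]
Then $i\le h\le\ord_\p\lambda$ and $h\equiv\ord_\p\lambda\pmod2$. If $i\ge1$ and $h\ge2$, we could adjoin $\p^{-1}G$ to $M$. So either $i=h\le1$ and $G_\p$ splits off, or $i=0<h$. In the latter case we call $\p$ \emph{glued}. Then $\p$ is dyadic, $M_\p$ is unimodular, $Q(W_\p)$ generates $\p^h$, and nonzero $A$, $C$ have orders in $-h+2\Z_{\ge0}$. If no prime is glued, we have (T1). So let $\p$ be glued.

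Suppose that $h\ge2$. A least element $\gamma$ of $\p\setminus\p^2$ is not a square, so $\gamma=Q(v)=A+C$. Both terms are nonzero, since $Q(G),Q(W)\subset\p^2$. By (N3), $\gamma-2A$ has smaller norm than $\gamma$, so $2A\notin\p^2$ and $e-h\le1$. If $\sqrt2\in K$, this contradicts $e\ge2h$. Hence $\lambda=2$ and $2A=B(g,v)^2$, so $B(g,v)\notin\p$. Then $g,v$ is a basis of $M_\p$, which gives $Q(M)\subset\p$. By Lemma \ref{le:mod2}, $\p$ is the only dyadic prime, and (T2) holds.

We may now assume that $h=1$ for all glued primes. If $\p$ is the only dyadic prime, we have (T2) or (T3). Otherwise let $\q$ be any other one, and let $\gamma$ be a least element of $\q\setminus\p$. It is not a square, since its square root would lie in the same set. So $\gamma=Q(v)=A+C$, and $\gamma\notin\p$ forces $\ord_\p A=\ord_\p C=-1$. By (N3), $2A\notin\p\q$. Since $2A$ is a multiple of $2/\lambda$, this gives $\lambda=2$ and $2A=y^2$ for $y=B(g,v)$.

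If $y\in\q$, then $y\in\q\setminus\p$, and $2\gamma=y^2+2C$ yields $2\nu(\gamma)\ge\nu(\gamma)^2+1$. This is impossible as $\nu(\gamma)>1$. So $y\notin\q$, which means that $\q$ is glued with $h=\ord_\q2$, and hence unramified. Exchanging the roles of $\p$ and $\q$, we see that all dyadic primes are glued and unramified. This is (T2).
\end{proof}

\section{Orthogonal sums of unary lattices}\label{se:split}

Here we prove Theorem \ref{th:free} for type (T1). All terms of \eqref{eq:rep} are then integral, so each indecomposable is a square or lies in $Q(G)\cup Q(W)$. The nonzero values of a unary lattice lie in one square class, which we call its class.

\subsection{The case where $\lambda$ is not squarefree}\label{ss:nonsquarefree}

\begin{proposition}\label{pr:squarefree}
If $L$ is of type \textup{(T1)}, then the ideal $\lambda\O$ is squarefree.
\end{proposition}
\begin{proof}
Suppose that $\p^2\mid\lambda$, and choose $\p$ with $\ord_\p\lambda$ even if possible. Let $S\subset\O$ be the set of squares modulo $\p^2$. It is an additive group, and $S\cap\p=\p^2$. Put
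\[
Y=\O^+\setminus(S\cup\p).
\]
Call a square class \emph{odd} if its elements have odd order at $\p$, and \emph{skew} if it meets $Y$. An integer in a skew class lies in $Y$ or in $\p^2$. A least element of $\p\setminus\p^2$ shows that $G$ or $W$ has odd class. We proceed in three steps.

\smallskip
\textbf{(i)} \emph{For each indecomposable $\xi\in\p\setminus\p^2$ there is a nonzero $b\in\p^2$ with $b^2\preceq4\xi$.}

If $\xi\in\lambda K^{\times2}$, then $\ord_\p\lambda\ge3$ and we take $b=\sqrt{\lambda\xi}$. Otherwise $\xi\in Q(W)$, so $Q(W)\subset\p$. Write $\bar\lambda\xi=x^2+A+C$. Here $x^2+A\ne0$, because $\bar\lambda$ is not a square.

If $Q(g)=1$, then $\bar\lambda=2$ and $A=x_1^2$; let $b$ be a nonzero element among $x\pm x_1$. If $Q(g)=\lambda$, let $b=\sqrt{\lambda A}$ for $A\ne0$ and $b=x$ for $A=0$. In all cases $0\ne b\in\p$ and $b^2\preceq4\xi$, as $\lambda\bar\lambda\preceq4$. If the class of $G$ is not odd, then $b\in\p^2$ by Lemma \ref{le:mean}. If it is odd, then $\ord_\p\lambda\ge3$, which settles the case $A\ne0$. For $A=0$, the terms of $x^2+C\in\p^4$ have orders of different parity or vanish, so again $b\in\p^2$.

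\smallskip
\textbf{(ii)} \emph{One of the classes of $G$ and $W$ is odd and the other is skew. Every element of $Y$ of minimal norm is indecomposable.}

Let $\alpha\in Y$ have minimal trace and, subject to this, minimal norm. Suppose that it is a sum of two or more indecomposables. No proper subsum lies in $Y$. Some summand $s$ is not in $\p$, so $s\in S$. Some summand $\xi$ is not in $S$, so $\xi\in\p\setminus\p^2$. Then $s+\xi\in Y$, and thus $\alpha=s+\xi$. As $1+\xi\in Y$ too, we get $s=1$. With $b$ from (i), both $\alpha\pm b$ lie in $Y$. They must have the same trace as $\alpha$, and one of them has smaller norm by (N1). This contradiction shows that $Y$ contains an indecomposable, which proves the first claim.

Consequently, all indecomposables in $S\setminus\p$ are squares. If an element $\alpha\in Y$ of minimal norm were decomposable, the same argument would give $\alpha=x^2+\xi$. Then one of $\alpha\pm bx\in Y$ would have smaller norm.

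\smallskip
\textbf{(iii)} \emph{The contradiction.}

Suppose first that $\sqrt2\in K$. By Lemma \ref{le:small}, each term of $3=x^2+A+C$ is a square or equals $3$. The classes of $1$ and $3$ are neither odd nor skew, so $3=x^2$. But $\sqrt3\notin K$.

So $Q(g)=\lambda=2$. In any representation $2\alpha=x^2+A+C$, either all three terms lie in $\p^2$ or none does. Indeed, if one of them does, then the other two are congruent modulo $\p^2$, and by (ii) this puts both into $\p^2$.

Let $W$ have odd class, and let $\alpha\in Q(W)$ be a least element of $\p\setminus\p^2$. If all terms lie in $\p^2$, then (N3) shows that only one is nonzero. But $2\alpha$ has odd order, and it is not in the class of $W$. If no term lies in $\p^2$, then $x^2+A$ and $C$ are in $\p\setminus\p^2$. So (N2) gives the forbidden decomposition $\alpha=x^2+A$.

Let $G$ have odd class. By the choice of $\p$, all dyadic primes have odd ramification index. Take $\alpha\in Y$ of minimal norm; by (ii), $\alpha=Q(w)$ with $w\in W$. If no term lies in $\p^2$, then $x^2+A$ and $C$ are in $Y$, and (N2) again decomposes $\alpha$. So $C=Q(w')\in\p^2$ with $w'\in W$, and
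\[
Q(w+w')\,Q(w-w')=(\alpha-C)^2.
\]
Both factors lie in $Y$, so (N3) gives $C=0$ or $C=2\alpha$. The latter is impossible since $2$ is not a square. Thus $2\alpha=x^2+A$. At each dyadic prime, squares have even order and nonzero values of $G$ have odd order, so both terms are divisible by $2$. As $\alpha$ is indecomposable, it equals $x^2/2$ or $A/2$. Neither has skew class.
\end{proof}

\subsection{The case where $\lambda$ is squarefree}

\begin{proposition}
If $L$ is of type \textup{(T1)}, then it is free.
\end{proposition}
\begin{proof}
By Proposition \ref{pr:squarefree}, $G=\O g$. If the class of $W$ is trivial, then $W\cong\langle1\rangle$ by maximality and we are done. So assume that it is not. Let $\vv$ be the ideal generated by $Q(W)$; it is squarefree by maximality. We shall verify the hypothesis of Proposition \ref{pr:low} for $\pi=\lambda$.

\smallskip
\textbf{(A) $\sqrt2\notin K$.} Then $2$ is unramified. Suppose that some nonunit is low, and take $\gamma$ from Lemma \ref{le:witness}. It lies in $Q(W)$. Write $2\gamma=E+C$, where $E$ is $x^2+x_1^2$ or $x^2+2x_1^2$. If $C=0$, then $\gamma$ equals
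\[
\Bigl(\frac{x+x_1}2\Bigr)^2+\Bigl(\frac{x-x_1}2\Bigr)^2\qquad\text{or}\qquad2\Bigl(\frac x2\Bigr)^2+x_1^2.
\]
This is a sum of integral squares, which is impossible. For the same reason $E\ne\gamma$. Also $E\ne0$, since $2$ is not a square. Being a nonsquare, $C$ is not a unit. So part (1) of Lemma \ref{le:witness} shows that $E$ is a unit, say $E=y^2$. But $E\in\vv$, so $\vv=\O$ and $C$ generates the square of an ideal. This contradicts part (2). Hence all low elements are squares of units.

\smallskip
\textbf{(B) $\sqrt2\in K$.} In $3=x^2+\lambda x_1^2+C$, each term is a square or equals $3$. This forces $C=3$, so $\vv$ is coprime to $2$. The extension $F(\sqrt3)/F$ is ramified at the dyadic prime, because $F(\sqrt{-1})/F$ is and $F(\sqrt{-3})/F$ is not. As $\lambda\O$ is squarefree, $K(\sqrt3)/K$ is ramified too. So $\vv\ne\O$ by Lemma \ref{le:selmer}.

For $P\in\vv^+$, write $\lambda P=x^2+\lambda x_1^2+C$. If $C=0$, then $\lambda\mid x$ and $P\in\mathcal R$. If $\lambda P=C$, then $P\in\lambda\vv$, since $C$ has even order at all dyadic primes. Otherwise $\lambda P\in\mathcal R+\vv^+$. By Lemma \ref{le:ideal}, no element of $\vv$ is low. So all low elements are squares or lie in $Q(G)$.
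\end{proof}

\section{The dyadic prime is principal}\label{se:principal}

This section prepares the treatment of type (T3).

\begin{proposition}\label{pr:principal}
If $L$ is of type \textup{(T3)}, then $\p$ is principal.
\end{proposition}
\begin{proof}
Let $\p^k=\pi\O$ be the least principal power of $\p$, with $\pi$ totally positive. As $k$ divides the odd number $\ord_\p\lambda$, it is odd and $\pi$ is admissible. Put $p=\nu(\pi)$. Either $p\le\sqrt2$, or we can take $\pi=2$. Suppose that $k\ge3$. All orders below are taken at $\p$.

Call a representation \eqref{eq:rep} \emph{mixed} if $A$ and $C$ have order $-1$; otherwise $A,C\in\p$. Put $X=\p\setminus\pi\O$. The \emph{root} of a plain $\alpha\in X$ is $(\sqrt\alpha)^+$ or $(\sqrt{\pi\alpha})^+$, whichever exists in $K$. It lies in $X$, and its value of $\nu$ is at most $\sqrt{p\,\nu(\alpha)}$. Passing to the root takes the square root of the prime-to-$\p$ part of $\alpha\O$, which is nontrivial by the minimality of $k$. So taking roots repeatedly leads to an element which is not plain.

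Let $c$ be the minimum of $\nu$ on $X$. Let $a$ be its minimum on $\p^{-1}\setminus\O$, attained at a totally positive $Z$. By (N1) and (N2),
\begin{equation}\label{eq:mixed}
\text{if $\alpha$ has a mixed representation and $\nu(\alpha)\le2a$, then $\alpha=2A$ is plain.}
\end{equation}

\smallskip
\textbf{(i)} \emph{We have $\pi Z=y^2$ with $y\in X$. In particular $pa\ge c^2$.}

Write $\pi Z=x^2+A+C$; this element has even order $k-1$. If the representation is mixed, then $\pi Z$ is plain by \eqref{eq:mixed}, hence a square. Otherwise $2Z=\pi'x^2+\pi'A+\pi'C$ has integral terms. By (N3) only one of them is nonzero, and by parity it is the first.

\smallskip
\textbf{(ii)} \emph{We have $c\le p$.}

Suppose that $c>p$, so that $a>c$. A least element $\gamma$ of $X$ is not plain, as its root would be smaller. By \eqref{eq:mixed}, neither $\gamma$ nor $\pi\gamma$ has a mixed representation. In particular, the indecomposable $\gamma$ equals a term $C$ and has odd order.

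In $\pi\gamma=x^2+A+C$, all terms lie in $\p$. If all lie in $\pi\O$, then indecomposability gives $\gamma=C/\pi$, which has even order. So two of the terms lie in $X$. By (N1) and (N2) they are equal and the third vanishes. But then $\pi\gamma=2A$ is plain, a contradiction.

\smallskip
Let $\mathcal N$ be the set of non-plain $\alpha\in\p^+$ with $\nu(\alpha)\le2$. Its elements are indecomposable by (N2). Let $\gamma\in\mathcal N$ minimise $\nu$, and put $b=\nu(\gamma)$. Taking roots in (ii) shows that $\gamma$ exists and $b\le p$.

\smallskip
\textbf{(iii)} \emph{We have $\nu\ge a$ on $\p\setminus\{0\}$ and $ab>2$. All elements of $\mathcal N$ have order $1$.}

Let $w$ be a totally positive element minimising $\nu$ on $(\p\setminus\{0\})\cup(\p^{-1}\setminus\O)$, with $w=Z$ if possible. The nonzero terms in a representation of any $\alpha\in\p^+$ lie in this set, except possibly $x^2$ in the mixed case. So (N1) and (N2) give:
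\begin{equation}\label{eq:parity}
\text{if $\alpha\in\p^+$ has even order and $\nu(\alpha)\le2\nu(w)$, then $\alpha$ is plain.}
\end{equation}
We claim that $w\in\lambda K^{\times2}$. For $w=Z$ this is (i). If $w\in\p$, then \eqref{eq:parity} applies to $w$ or to $\pi w$, so $w$ is plain; by minimality it is not a square.

Let $\alpha\in\mathcal N$. If its order is odd, then $\alpha w$ is a non-plain element of even order, so $\alpha w\notin\p$ by \eqref{eq:parity}. This means that $w=Z$ and $\alpha$ has order $1$. If its order is even, then its representation is mixed, so $a<1$ by \eqref{eq:mixed}. In that case $\alpha Z\in\mathcal N$ has smaller norm.

Thus $\gamma$ has order $1$ and $w=Z$. The integer $\gamma Z$ is not plain and is prime to $\p$. By \eqref{eq:mixed}, its representation is not mixed. So it contains a nonzero square and a nonzero term from $\p$, which gives $ab>2$. Hence $a>1$, and $\mathcal N$ has no elements of even order.

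\smallskip
\textbf{(iv)} \emph{We have $\pi=2$ and $b^2\le2a$.}

From $a\le b\le p$ and $ab>2$ we get $b>\sqrt2$ and $\pi=2$. The element $y$ from (i) has $\nu(y)=\sqrt{2a}\le2$. Taking roots of $y^+$ keeps $\nu\le2$ and ends in $\mathcal N$. But a root $(\sqrt{2\alpha})^+$ has order at least $2$, and a root $(\sqrt\alpha)^+$ has $\nu\le\sqrt2<b$. So no such root lies in $\mathcal N$, and $y^+\in\mathcal N$.

\smallskip
Finally, write $2\gamma=E+C$ with $E=x^2+A$. Then
\[
\gamma^2=(\gamma-C)^2+CE.
\]
The elements $\gamma-C$, $C$ and $E$ all have order $-1$ or all lie in $\p$. If they are nonzero, then (iii) and (N1) give $b^2\ge2a^2$, contradicting (iv) and $a>1$. So one of them vanishes, and the representation is not mixed. The case $E=0$ is impossible because $2\gamma$ has even order. If $C=\gamma$, then $\gamma=x^2+A$. If $C=0$, then the parity of orders shows that $x^2$ and $A$ are divisible by $2$, and $\gamma=x^2/2+A/2$. In both cases the indecomposable $\gamma$ is plain, a contradiction.
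\end{proof}

\section{The remaining lattices}\label{se:glued}

Let $L$ be of type (T2) or (T3). In the first case put $\pi=2$. In the second, let $\pi$ be a totally positive generator of $\p$. Then $\pi$ is admissible, and $G=\O g_0$ for a vector $g_0$ with $Q(g_0)=\pi$ and $B(g_0,M)=\O$. For $v\in M$ we write
\begin{equation}\label{eq:glued}
\pi Q(v)=y^2+D,\qquad\text{where }y=B(g_0,v).
\end{equation}
The integers $D$ are the values of a quadratic form on the unary lattice $M/G$. Let $\vv$ be the ideal they generate. It is coprime to $2$ since $D\equiv-y^2\pmod\pi$, and it is squarefree by maximality. We note two degenerate cases.
\begin{itemize}
\item If $D=0$, then $v\in G$, so $Q(v)=\pi\mu^2$ with $\mu\in\O$.
\item If $y=0$, then $Q(v)=\pi D'$ for another value $D'$ of $M/G$. Indeed, the image of $W$ in $M/G$ is $\pi(M/G)$.
\end{itemize}

\subsection{Lattices with nontrivial volume}

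\begin{proposition}
If $\vv\ne\O$, then $L$ is free.
\end{proposition}
\begin{proof}
For $P\in\vv^+$, a representation $P=x^2+Q(v)$ gives $\pi P=(y^2+\pi x^2)+D$. Together with the two degenerate cases, this verifies the hypothesis of Lemma \ref{le:ideal}.

Now let $v\in M$ have $D\ne0$, and let $t$ be any weight. If $y=0$, then $Q(v)\in\vv^+$, so $\Tr_t(Q(v))\ge2m(t)$ by that lemma. If $y\ne0$, we apply the lemma to the weighted trace $\xi\mapsto\Tr_t(\xi/\pi)$. Since $1/\pi=\pi'/2$, it gives nonzero $c,\mu\in\O$ with
\[
\Tr_t(Q(v))\ge\tfrac12\Tr_t(\pi'y^2)+\tfrac12\Tr_t(\pi'c^2)+\Tr_t(\mu^2)\ge2m(t).
\]
So every low element is a square or lies in $Q(G)$, and Proposition \ref{pr:low} applies.
\end{proof}

\subsection{Unimodular lattices}

\begin{proposition}
If $\vv=\O$, then $L$ is free.
\end{proposition}
\begin{proof}
Each nonzero $D$ now generates the square of an ideal.

\smallskip
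\textbf{(A) $2$ is unramified.} Then $\pi=2$. Suppose that some nonunit is low, and take $\gamma=Q(v)$ from Lemma \ref{le:witness}. In $2\gamma=y^2+D$ we have $D\ne0$, since $\gamma\notin2\O$. This contradicts the lemma. So all low elements are squares of units, and Proposition \ref{pr:low} applies.

\smallskip
If $2$ is ramified, then $Q(M)$ lies in a dyadic prime $\p$. For type (T2) this is part of Proposition \ref{pr:types}. For type (T3), Lemma \ref{le:selmer} shows that $y^2+D\in\p$ is a square modulo $\p^2$, so it lies in $\p^2$. By Lemma \ref{le:mod2}, $\p$ is the only dyadic prime and contains all low nonunits.

\smallskip
\textbf{(B) $\sqrt2\in K$.} Then $L$ is of type (T3). Write $3=x^2+Q(v)$. Since $v\ne0$ and $Q(v)\in\p$, Lemma \ref{le:small} gives $Q(v)=2$. So $2=y^2/\pi+D/\pi$. If $D\in\p$, both terms are integral, and so one of them equals $1$ or $2$. This is impossible, since nonzero terms have odd order at $\p$.

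Hence $D\notin\p$ and $y\ne0$. By (N1), $\nu(D)\le2\nu(\pi)-1\le2\sqrt2-1<2$. So $D$ is low, and therefore a unit. Thus $v$ generates $M/G$, and $M=\O g_0\oplus\O v$ is free.

\smallskip
\textbf{(C) $2$ is ramified and $\sqrt2\notin K$.} We show that this case does not occur.

First, all vertices of $\O$ are plain. A nonsquare vertex is some $Q(v)$, and $2Q(v)=\pi'y^2+\pi'D$. If both terms are nonzero, then $Q(v)=\pi'y^2$. If $D=0$, then $Q(v)=\pi\mu^2$. If $y=0$, then $Q(v)=\pi D'$ for a vertex $D'$ of smaller norm, and we use induction.

Since $K\ne\Q$, there is a vertex $\beta$ adjacent to $1$. It does not lie in $F=\Q$, so $\beta=r^2$ by Lemma \ref{le:edge}(2). In case (a) of that lemma, $1+r+r^2\in\p$. In case (b), $N\ge3$ would put both $1+r$ and $1+2r$ into $\p$, and $N=2$ would give $\sqrt2\in K$. So $r^2=1+r$. In both cases $r\not\equiv0,1\pmod\p$. Hence the low element $r^2$ is a unit, and $1+r^2\notin\p$.

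Write $1+r^2=x^2+Q(v)$; then $x\notin\p$. Suppose that $v\ne0$. Both $x^2$ and $Q(v)$ then minimise $\Tr_t$ for all $t$ on the wall, so they lie on the segment from $1$ to $r^2$. The integers inside this segment are low nonunits and lie in $\p$. So $x^2$ is one endpoint and $Q(v)$ is the other, contradicting $Q(v)\in\p$.

Thus $x^2=1+r^2$. From $(x-1)(x+1)=r^2$ and $(x-r)(x+r)=1$ we see that $x-1$ and $x-r$ are units. Now
\[
2(x-1)(x-r)=(x-1-r)^2.
\]
The unit $(x-1)(x-r)$ is therefore totally positive, hence a square. So $\sqrt2\in K$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{th:free}, and with it that of Theorem \ref{th:main}.

\end{document}
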